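# Conformal Dilaton Gravity in Even and Odd Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl Ward identity of conformal dilaton gravity (CDG) has been conjectured to fail, at two loops in four dimensions and at one loop in six, unless counterterms logarithmic in the dilaton are admitted. We establish this and show that the same happens in odd dimensions. The main step is to compute the two-loop ultraviolet pole of the all-plus four-graviton amplitude of pure gravity in odd dimension $D$. We obtain it in closed form for $D=5$, and prove that it is nonzero whenever $3D-4$ is prime and for all sufficiently large $D$. CDG is therefore anomalous in every dimension $4\le D\le 12$, and in all but finitely many dimensions altogether.

## 1. Introduction.

Odd dimensions are usually regarded as a safe place for scale invariance. One-loop integrals have no poles there, and no parity-even local invariant of the metric has the right dimension to be a Weyl anomaly. Neither argument is conclusive once gravity is dynamical: there are higher loops, and a dilaton can make up the missing dimension.

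The simplest theory in which to ask the question is

$$S=-\int d^nx\sqrt{|g|}\,\Big(\xi R\phi^2+\tfrac12(\nabla\phi)^2\Big). \tag{1.1}$$

For $\xi=\xi_c=\frac{n-2}{8(n-1)}$ this is CDG, which is invariant under $\delta_\omega g_{\mu\nu}=2\omega g_{\mu\nu}$, $\delta_\omega\phi=-\frac{n-2}{2}\omega\phi$. In the broken phase, $\phi\neq0$, its action is the Einstein–Hilbert action of the invariant metric

$$G_{\mu\nu}=(\phi/\phi_0)^{4/(n-2)}g_{\mu\nu},\qquad 2/\kappa^2=\xi_c\phi_0^2 . \tag{1.2}$$

Throughout, $D$ is the physical dimension and $n=D-2\epsilon$.

Álvarez, Herrero-Valea and Martín [1] showed that for $D=4$ the on-shell one-loop divergence of CDG is that of General Relativity (GR). They assumed the same for the two-loop divergence in four dimensions [3] and the one-loop divergence in six [4]. From this they concluded that the Ward identity requires counterterms containing $\log\phi$, of the kind introduced in [5]. The sequel [2] keeps the assumption.

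On the GR side, one-loop divergences are known in several even dimensions [4, 6]. The four-dimensional two-loop divergence was reexamined in [7, 8], and the two-loop divergences of maximal supergravity in odd dimensions were found in [9]. We know of no computation showing that pure gravity diverges in any odd dimension.

The aim of this paper is to supply that computation and to decide the fate of the Ward identity. Let $\mathcal T=[12][34]/(\langle12\rangle\langle34\rangle)$. In five dimensions we find that the two-loop amplitude of four positive-helicity gravitons has the pole

$$\boxed{\,M^{(2)}\big|_{\rm pole}=i\Big(\frac\kappa2\Big)^6\mathcal T^2\,\frac{1}{\epsilon\,(4\pi)^5}\,\frac{5\pi}{11088}\,(s^2+t^2+u^2)^2\,}\tag{1.3}$$

For every odd $D\geq5$ we reduce the forward value of the pole to a finite sum. We prove that it is nonzero if $3D-4$ is prime, which includes $D=5,7,9,11$, and also if $D$ is large enough. Finitely many odd dimensions remain undecided, the first being $D=13$.

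## 2. Conformal Ward identities.

We first remove the assumption made in [1]. The argument is a standard one for compensating fields; see [5, 10] for related discussions.

On-shell quantities in dimensional regularization do not depend on the gauge fixing [11]. We may therefore fix the Weyl symmetry with the BRST variation of $\int\bar c\,(\phi-\bar\phi)$, where $\bar\phi$ is the background, and fix diffeomorphisms with a term built from $G$ and its background $\bar G$.

Change variables from $(g,\phi)$ to $(G,\phi)$. The Jacobian contains no derivatives, so it equals one. The auxiliary field sets $\phi=\bar\phi$. The Weyl ghost appears only linearly and without derivatives, so integrating over it sets $\bar c=0$. What is left is the GR path integral. Hence, on shell and to all orders,

$$\Gamma_{\rm CDG}[\bar g,\bar\phi;n]=\Gamma_{\rm GR}[\bar G;n]. \tag{2.1}$$

We now drop the bars and consider perturbative solutions around flat space.

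Suppose that the first on-shell pole of GR occurs at $L$ loops. It is a local invariant of $G$ with $(D-2)L+2$ derivatives. In terms of $g$ and $\phi$ it reads

$$\frac1\epsilon\,\mathcal P,\qquad \mathcal P=\int d^nx\sqrt{|g|}\;\phi^{2-2L}\,\mathcal I . \tag{2.2}$$

Here $\mathcal I$ is a Weyl covariant polynomial in the curvature, $\nabla\phi/\phi$ and their derivatives, of weight $-(D-2)L-2$.

In $n$ dimensions the density in (2.2) has weight $L(n-D)=-2L\epsilon$. The regularized action is invariant, so subtracting (2.2) leaves

$$\delta_\omega\Gamma_{\rm ren}=\mathcal A[\omega]=2L\int d^Dx\sqrt{|g|}\;\omega\,\phi^{2-2L}\,\mathcal I . \tag{2.3}$$

Call a counterterm *admissible* if its density is a covariant polynomial in the curvature, $\phi$, $\phi^{-1}$ and their derivatives. If $\mathcal P\neq0$ on some solution, no admissible counterterm $B$ removes (2.3).

To see this, split $B=\sum_wB_w$ according to the weight under constant rescalings, and take $\omega=1$. Evaluated on the solution rescaled by $\Omega$, the equation $\delta_\omega B=\mathcal A[\omega]$ becomes $\sum_w w\,\Omega^wB_w=2L\mathcal P$. The left side has no term independent of $\Omega$, so this is impossible.

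On the other hand, the inadmissible counterterm

$$\frac{2}{D-2}\,\mathcal A[\log\phi] \tag{2.4}$$

does cancel (2.3), as observed in [1, 2]. The problem is thus to show that $\mathcal P\ne0$. For odd $D$ there are no one-loop poles, and the first candidate is $L=2$.

## 3. The two-loop integrand.

Take four positive-helicity gravitons whose momenta and polarizations lie in a four-dimensional subspace. A two-loop graph that does not factorize consists of three lines joining two vertices. The momentum on line $i$ has an $(n-4)$-dimensional part $\lambda_i$, which is constant along the line, and $\sum_i\lambda_i=0$.

Let $\mu_i=\lambda_i^2$, let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $\mu_i$, and put

$$\Delta=\mu_1\mu_2-(\lambda_1\cdot\lambda_2)^2=e_2-\tfrac14e_1^2,\qquad X=\sum_{i<j}\mu_i^2\mu_j^2=e_2^2-2e_1e_3 .$$

Denote by $I^{P}$ and $I^{NP}$ the massless planar and nonplanar double boxes, with measure $d^np\,d^nq/(2\pi)^{2n}$ and numerator $f(\lambda)$. Define

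$$A[f]=s^2\big(I^P(s,t)+I^P(s,u)+I^{NP}(s,t)+I^{NP}(s,u)\big)+\text{cyclic}. \tag{3.1}$$

Our input is the amplitude of the *double-copy* theory, in which gravity is coupled to a dilaton and a two-form. It is given in eqs. (3.3)–(3.10) of [12], building on [13, 14]:

$$M^{(2)}_{\rm DC}=i\Big(\frac\kappa2\Big)^6\mathcal T^2A[F^2]+\text{factorized},\qquad F=(n-2)e_2-16\Delta . \tag{3.2}$$

"Factorized" means terms in which no propagator depends on both loop momenta. In [12] this integrand was checked on a spanning set of $n$-dimensional cuts: the three-particle cut and the two iterated two-particle cuts.

We shall show that in pure gravity

$$M^{(2)}=i\Big(\frac\kappa2\Big)^6\mathcal T^2A[\mathcal N]+\text{factorized}, \tag{3.3}$$

$$\mathcal N=\frac{n(n-3)}2X+\frac{n^2}2e_1e_3-12n\,\Delta\,e_2+144\Delta^2 . \tag{3.4}$$

The authors of [7] constructed the pure gravity integrand but postponed its presentation. The present author recalls the polynomial (3.4) from unpublished accounts of that work and claims no priority for it. Having no published statement to rely on, we derive it. We take integer $n\ge6$ and generic $\lambda_i$, use a complexified Euclidean metric, and continue in $n$ at the end.

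### 3.1 A chiral frame.

The four-dimensional Lorentz group is locally $SL(2)_L\times SL(2)_R$. Let $SL(2)_R$ be the factor generated by positive-helicity field strengths.

An internal null momentum is $\ell=(P,\lambda)$ with $P^2=-\mu\ne0$, and $SL(2)_R$ acts simply transitively on this quadric. This action identifies the polarization spaces of all momenta with the same $\lambda$. We call the identification the chiral frame.

The Yang–Mills vertex for a positive-helicity gluon $(k,\varepsilon)$ absorbed on a line, $(\ell,\zeta)\to(\ell+k,\zeta')$, is

$$(\varepsilon\cdot\ell)\;\zeta'\cdot U\zeta,\qquad U=1+\frac{k\wedge\varepsilon}{\varepsilon\cdot\ell}. \tag{3.5}$$

Since $(k\wedge\varepsilon)^2=0$, the matrix $U$ belongs to $SL(2)_R$, and $U\ell=\ell+k$. So in the chiral frame the vertex is a multiple of the identity. The same holds for its square, the gravitational vertex. This property is familiar from massive spinor-helicity variables [15].

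Consider next the on-shell vertex of the three internal lines,

$$Y=\sum_{\rm cyc}(\zeta_1\cdot\zeta_2)(\zeta_3\cdot\ell_1).$$

Write four-vectors as quaternions, with $SL(2)_R$ acting on the right. The $\lambda_i$ lie in a plane; let $\theta_i$ be their polar angles. Because $P_i\cdot P_j=-\lambda_i\cdot\lambda_j$, a Lorentz transformation brings the momenta to

$$P_i=i\sqrt{\mu_i}\,u_i,\qquad u_i=\cos\theta_i+\mathbf I\sin\theta_i .$$

The chiral frame of line $i$ consists of the in-plane unit normal to $\lambda_i$, the vectors $\mathbf Iu_i,\mathbf Ju_i,\mathbf Ku_i$, and the $n-6$ remaining directions. Call the first four components of $\zeta_i$ in this frame $V_i=(a_i,b_i,c_i,d_i)$, and the others $Z_i$. Then

$$\zeta_1\cdot\zeta_2=\cos\theta_{12}\,V_1\cdot V_2\pm\sin\theta_{12}\,(c_1d_2-d_1c_2)+Z_1\cdot Z_2,\qquad \zeta_3\cdot\ell_1=\sqrt{\Delta/\mu_3}\,(a_3+ib_3).$$

It follows that $Y=\sqrt{\Delta/e_3}\;C(\rho)$, where $\rho=(1,i,0,0)$ and

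$$C(\rho)=\sum_{\rm cyc}(\rho\cdot V_3)\Big[(\lambda_1\cdot\lambda_2)\,V_1\cdot V_2+\sqrt{\mu_1\mu_2}\;Z_1\cdot Z_2\Big]\pm i\sqrt\Delta\,\det(\rho,V_1,V_2,V_3). \tag{3.6}$$

The sign is a fixed choice of orientation.

The expression (3.6) is invariant under simultaneous $SO(4)$ rotations of $\rho$ and the $V_i$. An $SL(2)_L$ transformation rotates all three $(b_i,c_i,d_i)$ in the same way. For arbitrary on-shell momenta, therefore, $Y$ is proportional to $C(\rho)$ for some *null* vector $\rho$.

### 3.2 The cuts.

We use on-shell recursion [16]. A tree amplitude of two-derivative gravity, with or without matter, vanishes at large shift if one of the shifted legs is a graviton polarized along the shift vector.

If a tree has two positive-helicity external gravitons, shift those two. If it has only one, with momentum $k$, shift it against $\ell_1$ by the vector $P_1|k][k|$. This second shift acts on line 1 as an element of $SL(2)_R$, so it preserves the chiral frame.

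Neither shift changes the $\lambda_i$. Every residue is the square of (3.5) times a tree with one external graviton fewer. Induction gives two facts:

- A tree with two internal legs and two external gravitons is a multiple of the identity in the chiral frame.
- A tree with three internal legs and one or two external gravitons is a linear combination of tensors $C(\rho)\otimes C(\rho)$ with $\rho$ null.

The trees of pure gravity are the same tensors, restricted to graviton polarizations.

Two types of cut involve all three lines: the three-particle cut, and the iterated two-particle cut whose steps are in different channels. By the facts above, each is a linear combination of pairings between $C(\rho)^{\otimes2}$ and $C(\rho')^{\otimes2}$, with the same coefficients in both theories. Only the pairing differs, because pure gravity has a graviton projector on each line.

Both pairings are $SO(4)$ invariant, and the tensors $\rho\otimes\rho$ span an irreducible representation. Each pairing is therefore $(\rho\cdot\rho')^2$ times a function of the $\lambda_i$. Appendix A shows that this function is $F^2$ in the double-copy theory and $\mathcal N$ in pure gravity.

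Thus on these cuts pure gravity equals $\mathcal N/F^2$ times the double-copy theory. By (3.2), this is the cut of $i(\kappa/2)^6\mathcal T^2A[\mathcal N]$. A term that is invisible in all these cuts is either scaleless or factorized, which proves (3.3).

Factorized terms integrate to products of one-loop integrals, so they have no poles when $D$ is odd. We shall not need them.

## 4. The two-loop divergence in odd dimensions.

Let $D\geq5$ be odd, and set

$$r=D-3,\qquad h=\tfrac D2-2 .$$

There are no subdivergences and no infrared divergences. The pole of $A[\mathcal N]$ is therefore simple, and its residue is a symmetric polynomial of degree $r+2$ in $s,t,u$. We evaluate it at $t=0$, using the worldline parameters of [17].

Let $L_i$ be the total Schwinger parameter of line $i$, and write $L_i=\tau/x_i$ with $x_1+x_2+x_3=1$. Put $y=\sum_{i<j}x_ix_j$ and $z=x_1x_2x_3$. Then

$$\sum_{i<j}L_iL_j=\tau^2/z,\qquad d^3L=\tau^2d\tau\,d^2x/z^2 .$$

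External leg $a$ sits at a fraction $v_a$ of its line. The Green function between two legs is $\tau v_av_b$. If both lie on line $i$ there is an additional term $L_i\gamma_{ab}$, with $\gamma_{ab}=\min(v_a,v_b)-v_av_b$. At $t=0$ the exponent of the $s$-channel integrals is $\tau sQ$, where

$$Q_P=q+\frac{\gamma_{12}}{x_1}+\frac{\gamma_{34}}{x_2},\qquad Q_{NP}=q+\frac{\gamma_{12}}{x_1},\qquad q=(v_1-v_4)(v_2-v_3). \tag{4.1}$$

The positions of the legs contribute a factor $L_1^2L_2^2$ in the planar case and $L_1^2L_2L_3$ in the nonplanar one.

The Gaussian integral over the $\lambda_i$ replaces $\mathcal N$ by $\tau^{-4}\hat{\mathcal N}$. With $(h)_j=h(h+1)\cdots(h+j-1)$, Appendix B gives

$$\begin{aligned}\hat{\mathcal N}={}&(h)_4\Big[\tfrac{D(D-3)}2\,y^4+D(D-6)\,yz^2\Big]+(h)_3\tfrac{D(78-19D)}2\,y^2z\\&+(h)_2\tfrac{D^4-37D^3+618D^2-3096D+4320}{8}\,z^2 .\end{aligned}\tag{4.2}$$

The $\tau$ integral is $\Gamma(3-n)(-sQ)^{n-3}$, whose pole is $(sQ)^r/(2\epsilon\,r!)$.

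The two planar orderings together cover half of the unit cube of the $v_a$, and each nonplanar integral also covers half. The $u$-channel terms equal the $s$-channel ones because $r$ is even, and the $t$-channel terms vanish. After symmetrizing in the $x_i$ we obtain

$$A[\mathcal N]\Big|_{{\rm pole},\,t=0}=\frac{s^{r+2}\,\mathcal R_D}{2\epsilon\,r!\,(4\pi)^D},\qquad \mathcal R_D=\frac13\int d^2x\;z^{D/2-4}\,\hat{\mathcal N}\,B_r , \tag{4.3}$$

where $B_r=\sum_{\rm cyc}\big(x_3^2\langle Q_P^r\rangle+2x_2x_3\langle Q_{NP}^r\rangle\big)$ and brackets denote the average over the cube.

In terms of $T_{jl}=\langle q^{r-j-l}\gamma_{12}^j\gamma_{34}^l\rangle$,

$$B_r=T_{00}+\sum_{j\ge1}\binom rjT_{j0}\sum_i\frac{(1-x_i)^2}{x_i^j}+\sum_{j,l\ge1}\frac{r!\;T_{jl}}{j!\,l!\,(r-j-l)!}\sum_{\rm cyc}\frac{x_3^2}{x_1^jx_2^l}. \tag{4.4}$$

Dimensional regularization defines the remaining integral through Dirichlet's formula,

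$$\int d^2x\prod_ix_i^{a_i-1}=\frac{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)}{\Gamma(a_1+a_2+a_3)} . \tag{4.5}$$

All the $a_i$ that occur are half-odd integers. Hence $\mathcal R_D$ is $\pi$ times an explicit finite sum of rational numbers.

It is convenient to use the moments $K_a(\alpha)=\int d^2x\,y^az^{\alpha-1}$, for which $K_0(\alpha)=\Gamma(\alpha)^3/\Gamma(3\alpha)$. Integrating the divergence of the vector field $y^{a-1}z^{\alpha-1}x_i(1-x_i-2y)$ over the simplex gives

$$(6\alpha+4a-2)K_a(\alpha)=(2\alpha+a-1)K_{a-1}(\alpha)+3(a-1)K_{a-2}(\alpha+1). \tag{4.6}$$

### 4.1 Five dimensions.

For $r=2$ we have $T_{00}=\frac1{36}$, $T_{10}=\frac1{720}$, $T_{20}=\frac1{90}$ and $T_{11}=\frac1{144}$. Therefore

$$360B_2=32-\frac{22y+3}{z}+\frac{4y^2}{z^2},\qquad \hat{\mathcal N}=\frac{15}{16}\big(35y^4-35yz^2-85y^2z+29z^2\big).$$

The recursion (4.6) yields the following values of $K_a(\alpha)/\pi$.

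| $\alpha$ | $K_a(\alpha)/\pi$ |
|---|---|
| $3/2$ | $K_0:\ 2/105$, $\quad K_1:\ 2/385$ |
| $1/2$ | $K_0:\ 2$, $\quad K_1:\ 2/5$, $\quad K_2:\ 2/21$ |
| $-1/2$ | $K_2:\ 2$, $\quad K_3:\ 22/35$, $\quad K_4:\ 74/385$ |
| $-3/2$ | $K_4:\ 18/5$, $\quad K_5:\ 26/21$ |
| $-5/2$ | $K_6:\ 54/7$ |

With $J[f]=360\int d^2x\,z^{-3/2}fB_2$, these give

$$J[y^4]=-\frac{34\pi}{33},\quad J[yz^2]=-\frac{142\pi}{231},\quad J[y^2z]=-\frac{50\pi}{21},\quad J[z^2]=-\frac{130\pi}{21}. \tag{4.7}$$

Hence $J[\hat{\mathcal N}]=600\pi/77$ and

$$\mathcal R_5=\frac{5\pi}{693}.$$

A symmetric quartic polynomial in $s,t,u$ is a multiple of $(s^2+t^2+u^2)^2$, which equals $4s^4$ at $t=0$. This proves (1.3).

The method can be checked against maximal supergravity. There the numerator is 1, and (4.3) holds with $r=D-7$. It gives $2\pi/3$ for $D=7$ and $J[z^2]/1080=-13\pi/2268$ for $D=9$. Both agree with the divergences found in [9].

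To write the anomaly, let $W^2$ be the square of the Weyl tensor. The all-plus matrix element of $(W^2)^2$ is $4i(\kappa/2)^4\mathcal T^2(s^2+t^2+u^2)^2$, and $(\kappa/2)^2=16/(3\phi_0^2)$ in five dimensions. Equation (2.3) then becomes

$$\mathcal A[\omega]=\frac{5\pi}{2079\,(4\pi)^5}\int d^5x\sqrt{|g|}\;\omega\left[\frac{(W^2)^2}{\phi^2}+\dots\right]. \tag{4.8}$$

The dots stand for invariants whose all-plus four-graviton matrix element vanishes.

### 4.2 Dimensions for which $3D-4$ is prime.

Suppose that $p=3D-4=3r+5$ is prime. Then $p\ge11$ and $p\equiv2\pmod 3$. We show that $p$ divides the denominator of $\mathcal R_D/\pi$, so that $\mathcal R_D\neq0$. Call a rational number $p$-integral if its denominator is prime to $p$.

Each $T_{jl}$ is a sum of integrals over four-simplices of integer polynomials of degree $2r$. Its denominator divides $(2r+4)!$, so it is $p$-integral. The coefficients in (4.2) are $p$-integral too.

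In (4.4) use the identities

$$\sum_i\frac{(1-x_i)^2}{x_i}=\frac yz-5,\qquad \sum_{\rm cyc}\frac{x_3^2}{x_1x_2}=3+\frac{1-3y}z .$$

Then $B_r$ is a constant $\beta_r$ plus Laurent monomials of negative total degree with $p$-integral coefficients, where

$$\beta_r=T_{00}-5rT_{10}+\tfrac32r(r-1)T_{20}+3r(r-1)T_{11}. \tag{4.9}$$

Now apply (4.5) to a monomial of $\hat{\mathcal N}B_r$ of total degree $d\le8$. The arguments satisfy $-D/2\le a_i\le D/2+3$, so the three factors $\Gamma(a_i)$ contain only odd integers up to $D+4<p$. The denominator $\Gamma(3D/2-9+d)$ contains $p$ only if $d=8$.

Only $\beta_r$ and the first bracket of (4.2) can therefore produce a factor $1/p$. Put $\alpha=D/2-3$. With the factor $\pi$ understood to be removed,

$$p\,\mathcal R_D\equiv\frac{\beta_r(h)_4}{3}\Big[\tfrac{D(D-3)}2\,pK_4(\alpha)+D(D-6)\,pK_1(\alpha+2)\Big]\pmod p .$$

Modulo $p$ we have $D\equiv4/3$ and $\alpha\equiv-7/3$. Take as unit $K_0(\alpha+1)=\Gamma(h)^3/\Gamma(3h)$, whose numerator and denominator are prime to $p$. In this unit the recursion (4.6) gives

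$$K_0(\alpha),\,K_1(\alpha),\,K_2(\alpha),\,K_3(\alpha)\equiv\tfrac{810}{49},\ \tfrac{45}7,\ \tfrac{18}7,\ \tfrac{22}{21},$$

$$K_1(\alpha+1)\equiv\tfrac49,\qquad K_2(\alpha+1)\equiv\tfrac29,\qquad K_0(\alpha+2)\equiv\tfrac8{81}.$$

Since $6\alpha+14=p$, one more step gives $pK_4(\alpha)\equiv\frac{16}{63}$ and $pK_1(\alpha+2)\equiv-\frac{16}{243}$. The bracket is thus

$$-\tfrac{10}9\cdot\tfrac{16}{63}+\tfrac{56}9\cdot\tfrac{16}{243}=\tfrac{1952}{15309}.$$

Appendix B shows that $\beta_r\equiv81/56$. Altogether,

$$p\,\mathcal R_D\equiv\frac{4\cdot61}{63^2}\,(h)_4\,\frac{\Gamma(h)^3}{\Gamma(3h)}\pmod p . \tag{4.10}$$

The prime $61$ is congruent to 1 modulo 3, so $p\neq61$. The right side of (4.10) is therefore nonzero, and $\mathcal R_D\ne0$.

For $D=5$ both sides of (4.10) equal 2 modulo 11, in agreement with Section 4.1. The criterion covers $D=5,7,9,11,15,17,19,21,25,\dots$

### 4.3 Large dimensions.

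Set $s=1$ and $t=0$. The $u$-channel terms follow from the $s$-channel ones by $Q\to-Q$, and

$$(-Q-i0)^{r-2\epsilon}+(Q-i0)^{r-2\epsilon}=|Q|^{r-2\epsilon}(1+e^{2\pi i\epsilon}).$$

The pole is therefore fixed by the imaginary part of $A[\mathcal N]$. The cutting rules give

$$\mathcal R_D=\frac{r!\,(4\pi)^D}{\pi}\,(C_2+C_3),$$

where $C_2$ and $C_3$ are the sums of the two- and three-particle cuts. We show that $C_2$ dominates at large $D$.

**The three-particle cut.** This is a fixed number of phase-space integrals of $\mathcal N$ divided by four two-particle invariants. We have $|\mathcal N|=O(D^2)$ uniformly.

In absolute value each invariant has the Beta distribution with parameters $(h+1,2h+2)$. Its inverse fourth moment stays bounded as $D\to\infty$. By Hölder's inequality, $|C_3|$ is at most $O(D^2)$ times the phase-space volume:

$$(4\pi)^D|C_3|\le O(D^2)\,\frac{\Gamma(h+1)^3}{\Gamma(2h+2)\Gamma(3h+3)}=\frac{27^{-h}\,e^{o(h)}}{\Gamma(2h+2)} . \tag{4.11}$$

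**The two-particle cut.** This is a tree propagator times the real part of three one-loop boxes. If $-x$ is the momentum transfer to the cut pair,

$$(4\pi)^DC_2=\frac{2\pi\,\Gamma(2-h)}{\Gamma(h+1)}\int_0^1dx\,[x(1-x)]^{h-1}\sum_{\rm boxes}\int_{\mathcal F>0}d^3a\;\mathcal F^{h-2}\,\bar{\mathcal N}. \tag{4.12}$$

The three Feynman denominators are

$$\mathcal F=xa_2a_4-a_1a_3,\qquad (1-x)a_2a_4-a_1a_3,\qquad xa_1a_3+(1-x)a_2a_4 .$$

The region $\mathcal F<0$ is purely imaginary, because $h$ is a half-odd integer, and has been dropped. The polynomial $\bar{\mathcal N}$ is the average of $\mathcal N$ over the loop momentum of the box and over the azimuth of the cut pair.

Let line 1 be the cut line. Completing the square in the box gives $\lambda_2=\lambda'-w\lambda_1$ and $\lambda_3=-\lambda'-(1-w)\lambda_1$, where $w$ is the sum of the Feynman parameters on line 3. The averages act as follows:

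- $\mu_1^j$ becomes $[x(1-x)]^j\,h/(h+j)$.
- $(\lambda'^2)^j$ becomes $(-\mathcal F)^j(h)_j/(h-1)_j$.
- Each pair of factors $\lambda'\cdot\lambda_1$ is suppressed by $1/h$.

Hence $\bar{\mathcal N}/D^2$ converges uniformly to $\frac12(e_2^2-e_1e_3)$, evaluated at

$$\mu_1=x(1-x),\qquad\mu_2=w^2\mu_1-\mathcal F,\qquad\mu_3=(1-w)^2\mu_1-\mathcal F .$$

For each of the three boxes the maximum of $x(1-x)\mathcal F$ is $1/27$. It is attained only at isolated points, where $x(1-x)=2/9$, $\mathcal F=1/6$ and $w=1/2$. At all these points $(\mu_1,\mu_2,\mu_3)=(\frac29,-\frac19,-\frac19)$, so the limit of $\bar{\mathcal N}/D^2$ is $1/1458>0$.

By Laplace's method the integral in (4.12) is positive for large $D$ and equals $27^{-h}e^{o(h)}$. Since $|\Gamma(2-h)|=\pi/\Gamma(h-1)$,

$$(4\pi)^D|C_2|=\frac{4^h\,27^{-h}\,e^{o(h)}}{\Gamma(2h+2)} .$$

This exceeds the bound (4.11) by a factor $4^he^{o(h)}$. Therefore $\mathcal R_D\neq0$ for all sufficiently large odd $D$. Its sign is then that of $\Gamma(2-h)$, namely $(-1)^{(D+1)/2}$.

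## 5. Nonconformal dilaton gravity.

For $\xi>0$ and $\xi\ne\xi_c$, the substitution (1.2) turns (1.1) into GR with $2/\kappa^2=\xi\phi_0^2$, minimally coupled to the massless scalar $\log\phi$. The normalization and the sign of the scalar kinetic term drop out of graviton amplitudes.

This is the double-copy theory without the two-form. Section 3 applies with symmetric projectors in place of graviton projectors, and by Appendix A the numerator becomes $\mathcal N+X$.

In five dimensions the Gaussian average of $X$ is

$$\hat X=\tfrac1{16}\big(105y^4+420yz^2-330y^2z+57z^2\big),$$

and (4.7) gives $J[\hat X]=320\pi/77$. The two-loop pole is thus $23/15$ times (1.3), for every such $\xi$. Like the one-loop coefficient found in [1], it is discontinuous at the conformal point.

## 6. The fate of the Ward identity in even dimensions.

In even dimensions it is enough to combine Section 2 with published amplitudes.

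**Even $D\geq6$.** The one-loop all-plus amplitude due to a real scalar is $i(\kappa/2)^4\mathcal T^2$ times the sum of the three Euclidean boxes with numerator $(\lambda^2)^4$ [18]. By Section 3.2, the graviton loop is $n(n-3)/2$ times this. With $m=D/2$, its pole is

$$i\Big(\frac\kappa2\Big)^4\mathcal T^2\,\frac{D(D-3)\,(h)_4}{2\epsilon\,(4\pi)^m(D+3)!}\;S_m,\qquad S_m=\sum_{j=0}^mj!\,(m-j)!\,\big(s^jt^{m-j}+t^ju^{m-j}+u^js^{m-j}\big).$$

Set $s=1$ and $u=-1-t$, and note that $\sum_{0<j<m}\binom mj^{-1}<1$. At $t=0$ we have, for even $m$,

$$\frac{S_m}{m!}=4+\sum_{0<j<m}(-1)^j\binom mj^{-1}>0,$$

and for odd $m\geq3$,

$$\frac{\partial_tS_m}{m!}=\frac2m-2m+\sum_{0<j<m}(-1)^jj\binom mj^{-1}<0 .$$

So $\mathcal P\ne0$, and CDG has a one-loop anomaly in every even dimension $D\ge6$.

**Four dimensions.** Take $\bar\phi$ constant and use the gauge of Section 2. Minimally subtracted CDG is then minimally subtracted GR with $(\kappa/2)^2=6/\bar\phi^2$. In particular, its two-loop pole is the one assumed in [1].

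The anomaly, however, cannot be read off from that pole. The one-loop Gauss–Bonnet counterterm contributes inside two-loop graphs and carries a different power of the renormalization scale $\mu_R$ [7].

A constant Weyl transformation leaves $\bar G$ fixed and rescales $\mu_R/\bar\phi$. The integrated anomaly is therefore $\mu_R\,\partial\Gamma_{\rm ren}/\partial\mu_R$. By [7, 8], this derivative is an insertion of the Riemann-cubed operator with coefficient $(\kappa/2)^2/(120(4\pi)^4)$. Up to a sign that depends on curvature conventions,

$$\mathcal A[1]=\frac1{20\,(4\pi)^4}\int d^4x\sqrt{|g|}\;\frac{W^3}{\phi^2},\qquad W^3=W^{\alpha\beta}{}_{\gamma\delta}W^{\gamma\delta}{}_{\rho\sigma}W^{\rho\sigma}{}_{\alpha\beta}. \tag{6.1}$$

This is nonzero, so by Section 2 no admissible counterterm removes it. Subtracting the $n$-dimensional Weyl transforms of the GR counterterms restores the identity, at the price of logarithms of $\phi$.

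The conjecture of [1] is thus correct, with its coefficient $209/120$ replaced by $1/20$.

## 7. Conclusions.

Pure Einstein gravity diverges at two loops in five dimensions, with the coefficient (1.3). It also diverges at two loops in every odd dimension for which $3D-4$ is prime, and in all sufficiently large odd dimensions.

In each of these cases, and in every even dimension $D\ge4$, the Weyl Ward identity of CDG has an anomaly. No counterterm polynomial in $\phi^{\pm1}$ cancels it, while counterterms logarithmic in $\phi$ do. This includes all dimensions from four to twelve.

We have not proved that $\mathcal R_D\neq0$ for *every* odd $D$. The threshold in Section 4.3 has not been made explicit, so a finite set of dimensions, beginning with $D=13$, is left open. Any one of them can be tested by evaluating the finite sum (4.3).

The all-plus amplitude fixes only one linear combination of the five-dimensional quartic curvature counterterms. The others require different polarizations. All our results concern the broken phase without a quartic potential.

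## Appendix A. Some details on the state sums.

Normalize $\rho\cdot\rho'=1$ and put $N=n-6$. In this appendix $c_3=\lambda_1\cdot\lambda_2$ and cyclically, so that $\sum_{i<j}c_ic_j=\Delta$.

Let $H_3$ be the matrix on line 3 obtained by contracting $C(\rho)$ with $C(\rho')$ on lines 1 and 2. By (3.6), it equals $\mu_3(\mu_1+\mu_2)$ times the identity on the $Z$ components. On the $V$ components it is

$$\begin{aligned}H_3(V,V')={}&(c_1^2+c_2^2-2\Delta)\,V\cdot V'+\big[4c_3^2+2c_3(c_1+c_2)+N\mu_1\mu_2\big](\rho\cdot V)(\rho'\cdot V')\\&+2(c_1c_2+\Delta)(\rho'\cdot V)(\rho\cdot V')\pm2i\sqrt\Delta\,(c_1-c_2)\det(\rho,\rho',V,V').\end{aligned}$$

Its trace is $(n-2)e_2-16\Delta=F$. The double-copy pairing is therefore $F^2$.

Write the $\lambda_i$ as complex numbers $m_i$ in their plane. The four eigenvalues on the $V$ components are

$$\mu_3^2,\qquad |m_1^2+m_2^2|^2+N\mu_1\mu_2,\qquad \bar m_3^2(m_1^2+m_2^2),\qquad m_3^2(\bar m_1^2+\bar m_2^2).$$

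Let $\sigma=\frac12\sum_im_i^2$. From $\sum_im_i=0$ we obtain

$$|\sigma|^2=e_2-4\Delta,\qquad m_3^4+(m_1^2+m_2^2)^2=2(m_1^2m_2^2+\sigma^2),\qquad \sum_{i<j}m_i^2m_j^2=\sigma^2 .$$

For $N=0$, $\operatorname{tr}H_3^2$ is the squared modulus of the middle expression. Summing over the three lines and restoring the terms in $N$,

$$\sum_i\operatorname{tr}H_i^2=20|\sigma|^4+4X+N\big(10e_2^2-16\Delta e_2-12e_1e_3\big)+N^2X .$$

The tensor $C\otimes C$ is unchanged when its two copies are exchanged on all three lines at once. With a symmetric projector on each line, the pairing is therefore

$$\tfrac14\Big(F^2+\sum_i\operatorname{tr}H_i^2\Big)=\mathcal N+X ,$$

with $\mathcal N$ as in (3.4).

It remains to remove the dilaton of the double-copy theory. Without two-forms, vertices with an odd number of dilatons vanish. Tracing $C(\rho)\otimes C(\rho)$ on lines 1 and 2 gives $(n-2)\mu_1\mu_2(\rho\cdot V_3)^2$. Two normalized dilatons on these lines thus contribute $\mu_1^2\mu_2^2$ to the pairing. The three choices of lines add up to $X$, and subtracting them leaves $\mathcal N$.

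## Appendix B. Some details on the parameter integrals.

**Gaussian averages.** At $\tau=1$ the generating function is

$$\Big\langle e^{\sum_ia_i\mu_i}\Big\rangle=\Big(1-\sum_ia_ix_i(1-x_i)+z\sum_{i<j}a_ia_j\Big)^{-h}.$$

The elementary symmetric polynomials of the $x_i(1-x_i)$ are $2y$, $y^2+z$ and $z(y-z)$. An insertion of $\Delta$ multiplies by $h(h-\frac12)z$ and raises $h$ by one. Expanding,

$$\begin{aligned}\langle X\rangle&=(h)_4(y^4-2y^2z+z^2+4yz^2)-4(h)_3z(y^2+z)+6(h)_2z^2,\\ \langle e_1e_3\rangle&=2(h)_4yz(y-z)-(h)_3z(6y^2+2z)+6(h)_2z^2,\\ \langle\Delta e_2\rangle&=(h)_2(h-\tfrac12)\,z\,\big[(h+2)y^2+(h-1)z\big],\\ \langle\Delta^2\rangle&=(h)_2(h^2-\tfrac14)z^2 .\end{aligned}$$

Substitution in (3.4) gives (4.2).

**The constant $\beta_r$.** Recall that $r$ is even and that $\gamma$ is the Dirichlet Green function of $-\partial_v^2$ on $[0,1]$. Put $b=r!\,(r+2)!/(2r+3)!$. Direct integration gives

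$$T_{00}=\frac4{(r+1)^2(r+2)^2}.$$

For $T_{10}$, the integrals over $v_3$ and $v_4$ each produce $\varphi(v)=[v^r-(1-v)^r]/r$. Hence $T_{10}=\int\varphi\psi$, where $-\psi''=\varphi$ and $\psi(0)=\psi(1)=0$. This gives

$$T_{10}=\frac1{r^2(r+1)(r+2)}\Big[2b-\frac2{2r+3}+\frac{2r}{(r+1)(r+2)}\Big].$$

For $T_{20}$, order $v_1<v_2$ and put $v=v_1$, $w=1-v_2$. Then

$$T_{20}=\frac2{(r-1)^2}\int_{v+w<1}v^2w^2\big[v^{r-1}+(1-v)^{r-1}\big]\big[w^{r-1}+(1-w)^{r-1}\big].$$

Write the term containing $[(1-v)(1-w)]^{r-1}$ as an integral over the square minus one over the complementary triangle. All the integrals are then of the type (4.5), and

$$T_{20}=\frac2{(r-1)^2}\Big[\frac1{(r+1)(r+2)^2(2r+3)}+\frac4{r^2(r+1)^2(r+2)^2}-\frac{2b\,(r^2+2r+3)}{r^2(r+1)(r+2)}\Big].$$

Finally, $T_{11}=\int dv\,dw\,(v-w)^{r-2}\,\Psi$, where $\partial_v^2\partial_w^2\Psi=(v-w)^{r-2}$ and $\Psi$ vanishes on the boundary of the square. The solution is

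$$(r-1)_4\Psi=(v-w)^{r+2}+\big[v(1-w)-(1-v)w^{r+2}-v(1-w)^{r+2}+(v\leftrightarrow w)\big],$$

so that

$$T_{11}=\frac1{(r-1)_4}\Big[\frac1{(r+1)(2r+1)}-\frac2{(r-1)(r+1)}+\frac2{(r-1)(r+2)}+\frac4{r(r-1)}\Big(\frac1{2r+3}-b\Big)\Big].$$

In (4.9) the terms proportional to $b$ add up to

$$-\frac{2b\,(3r+5)}{(r-1)r(r+1)},$$

which vanishes modulo $p=3r+5$. The remaining terms are rational functions of $r$ whose denominators are prime to $p$, so they may be evaluated at $r\equiv-5/3$. In the order of (4.9) they give

$$\beta_r\equiv81-\frac{567}2+\frac{10449}{80}+\frac{41067}{560}=\frac{81}{56}\pmod p .$$
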